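\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\def\C{\mathbb C}  \def\R{\mathbb R}
\def\Z{\mathbb Z}  \def\D{\mathbb D}
\def\F{\mathcal F} \def\G{\Gamma}
\def\PSU{\operatorname{PSU}(1,1)}
\def\Homeo{\operatorname{Homeo}_{+}(S^1)}
\def\tHomeo{\widetilde{\operatorname{Homeo}}_{+}(S^1)}
\def\vol{\operatorname{vol}}
\def\m{\mathfrak{m}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the Gauss--Bonnet formula for harmonic measures
of surface group actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the curvature estimate and the Gauss--Bonnet formula of
Adachi, Matsuda and Nozawa for the $S^1$-connection that a harmonic measure defines
on the suspension of a circle action of a torsion-free lattice of $\PSU$.
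This connection has been treated as merely continuous. We show that it is smooth,
and that it is given over the Poincar\'e disk by a bounded $1$-form.
The first fact lets us compute the curvature by differentiating under an integral
sign, and the second controls the cusps.
\end{abstract}

\section{Introduction}

Let $\G$ be a torsion-free lattice in $\PSU$, acting on the Poincar\'e disk $\D$,
and put $\Sigma = \G\backslash\D$. An action $\rho\colon \G \to \Homeo$ has an Euler
number $e(\rho)$. When $\Sigma$ is closed, Milnor \cite{Milnor} and Wood \cite{Wood}
bounded it in terms of the Euler characteristic $e(\Sigma)$, and Matsumoto
\cite{Matsumoto} showed that the extremal actions are Fuchsian up to semiconjugacy.
Burger--Iozzi--Wienhard \cite{BIW} extended the definition and both results to
surfaces with cusps.

Frankel \cite{Frankel} and Thurston \cite{Thurston} proposed an approach to this
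subject through harmonic measures (see also \cite[Example 4.6]{Calegari}).
Adachi--Matsuda--Nozawa \cite{AMN}, on whose account of these two manuscripts we
rely, carried it out by proving a curvature estimate and a Gauss--Bonnet formula.
The purpose of this article is to give a simpler proof of their theorem.

We first recall Thurston's connection. Suppose that $\rho(\G)$ has no finite orbit,
and let $\mu$ be a harmonic measure for the horizontal foliation $\F$ of the
suspension $M = \Sigma\times_\rho S^1$. After a normalization, $\mu$ induces on every
fiber a non-atomic measure of mass $2\pi$. Collapsing the gaps in the supports of
these measures turns the fibers into circles of length $2\pi$. Their rotations $R_s$
make the collapsed space a principal $S^1$-bundle $P \to \Sigma$. If $\omega$ is the
flat connection form of the image of $\F$ in $P$, then
\[
\bar\omega := \frac{1}{2\pi}\int_0^{2\pi} R_s^*\omega\, ds
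\]
is the \emph{$S^1$-connection form associated with $\mu$}. The details of this
construction are included in Steps 1 and 2 below.

The following is \cite[Theorem 1.1]{AMN}, with smoothness as an additional conclusion.

\begin{thm}\label{thm:GB}
Suppose that an action $\rho\colon\G\to\Homeo$ of a torsion-free lattice
$\G<\PSU$ has no finite orbit, and let $\mu$ be any harmonic measure on its suspension
foliation. Then the associated connection form $\bar\omega$ is smooth. Its curvature
$K\vol$, where $\vol$ is the hyperbolic area form, satisfies $|K|\le 1$ at every
point of $\Sigma$, and
\[
e(\rho) = \frac{1}{2\pi}\int_\Sigma K \vol .
\]
\end{thm}

In \cite{AMN} and in its sequel \cite{AMN2}, the form $\bar\omega$ is handled as a
continuous connection whose curvature exists in a weak sense. The proof in \cite{AMN}
therefore needs bi-Lipschitz coordinates, mollification, Stokes' theorem for Lipschitz
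forms and a Gauss--Bonnet formula for continuous connections. At each cusp it passes
to a weak limit of fiber measures and recovers a translation number from the resulting
invariant measure.

We replace all of this by two observations about the $1$-form $A$ on $\D$ for which
$\bar\omega = d\theta - A$. First, if the average is written as an integral over the
set of leaves, rather than over the rotation angle, then the integrand is smooth on
$\D$. Hence $A$ is smooth. Second, $|A|\le \pi/2$ on the whole of $\D$. Integrating
$A$ along the iterates of a loop then shows that the holonomies of $\bar\omega$ and of
$\F$ have translation numbers that differ by at most a constant times the length of
the loop. This suffices because a cusp is encircled by arbitrarily short loops.

The change of variables behind the first observation occurs in
\cite[Section 3.4]{AMN}, where it serves only for the computation at the cusps.
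The idea of deducing $|K|\le 1$ from Harnack's inequality and the isoperimetric
inequality is also taken from \cite{AMN}, which follows Adachi's master's thesis on
this point; we use Hurwitz's Fourier series argument \cite{Hurwitz} for the
isoperimetric part. Apart from textbook facts, the proof of Theorem \ref{thm:GB} quotes
only Garnett's formula \eqref{eq:disint} and the expression \eqref{eq:euler} for the
Euler number. Both are also quoted in \cite{AMN}.

For completeness, in Section \ref{sec:rigidity} we recover the applications given
in \cite{AMN}.

\begin{cor}[\cite{Milnor,Wood,Matsumoto,BIW,AMN}]\label{cor:rigid}
Every action $\rho\colon\G\to\Homeo$ satisfies $|e(\rho)|\le -e(\Sigma)$.
If $e(\rho)=e(\Sigma)$, then every harmonic measure lifts to a measure on
$\D\times S^1$ of the form
\[
\frac{1-|z|^2}{|\m(t)-z|^2}\,\vol(dz)\,\nu(dt),
\]
where $\m\colon S^1\to\partial\D$ is continuous, monotone and of degree one, and
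$\m\circ\rho(\gamma)=\gamma\circ\m$ for all $\gamma\in\G$. In particular, $\rho$ is
then semiconjugate to the Fuchsian action.
\end{cor}

\paragraph{Convention.}
We write $S^1=\R/2\pi\Z$ and use the same symbol for a function or measure on $S^1$
and for its periodic lift to $\R$. Lengths of curves in $\D$ and norms of covectors
refer to the metric $4|dz|^2/(1-|z|^2)^2$.

\section{Preliminaries}

\subsection{Positive harmonic functions}

We need two classical facts (see, e.g., \cite{Ransford}). The first is Harnack's
inequality: a non-negative harmonic function $u$ on $\D$ satisfies
\begin{equation}\label{eq:harnack}
|du|\le u .
\end{equation}
The second is the Liouville property of $\Sigma$: \emph{a subharmonic function on
$\Sigma$ that is bounded above is constant}. Indeed, $\Sigma$ is a compact Riemann
surface with finitely many points removed, such a function extends subharmonically
across these points, and the maximum principle applies.

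\subsection{Harmonic measures and their fiber measures}\label{sec:harm}

The suspension $M$ is the quotient of $\D\times S^1$ by the action
$\gamma(z,t)=(\gamma z,\rho(\gamma)t)$, and the leaves of $\F$ are the images of the
disks $\D\times\{t\}$. Let $\Delta$ be their hyperbolic Laplacian. A non-zero locally
finite Borel measure $\mu$ on $M$ is \emph{harmonic} if $\int\Delta f\,d\mu=0$ for all
compactly supported leafwise $C^2$ functions $f$ with $f$ and $\Delta f$ continuous.
Such measures exist by \cite{Garnett} for closed $\Sigma$ and by \cite{Alvarez} in
general. Garnett's disintegration formula \cite{Garnett} says that the lift of $\mu$
to $\D\times S^1$ is
\begin{equation}\label{eq:disint}
h_t(z)\,\vol(dz)\,\nu(dt),
\end{equation}
where $\nu$ is a Borel measure on $S^1$, the function $(z,t)\mapsto h_t(z)$ is Borel,
and $h_t$ is positive and harmonic for $\nu$-a.e.\ $t$.

After modifying $h$ on a null set and replacing $\nu$ by $h_t(0)\nu(dt)$, we may assume
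that every $h_t$ is positive and harmonic with $h_t(0)=1$. By \eqref{eq:harnack}, the
functions $h_t^{\pm1}$ are then bounded on compact subsets of $\D$, uniformly in $t$.
In particular $\nu$ is finite. By the interior estimates for harmonic functions, each
derivative of $h_t$ is also locally bounded, uniformly in $t$. This justifies every
differentiation under an integral sign below.

The \emph{fiber measures} are $\mu_z:=h_t(z)\,\nu(dt)$, $z\in\D$. They all have the
same null sets as $\nu=\mu_0$, and $z\mapsto\mu_z(B)$ is harmonic for each Borel set
$B\subset S^1$. The $\G$-invariance of \eqref{eq:disint} gives
$\mu_{\gamma z}(\rho(\gamma)B)=\mu_z(B)$ for almost all $z$, hence for all $z$ by
continuity. Thus
\begin{equation}\label{eq:equiv}
\mu_{\gamma z}=\rho(\gamma)_*\mu_z \qquad (\gamma\in\G,\ z\in\D).
\end{equation}

\subsection{Curvature and the Euler number}\label{sec:euler}

If a smooth $S^1$-connection form is written locally as $d\theta-A$, we call $dA$ its
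curvature. By Stokes' theorem, the holonomy along the boundary of a disk $U$ is then
$\exp(i\int_U dA)$. So $dA$ is also the curvature in the weak sense of \cite{AMN},
with the same sign.

For closed $\Sigma$, the number $e(\rho)$ is the Euler number of the oriented circle
bundle $M$. If $\Sigma$ has cusps, then $\G$ is free, so $\rho$ lifts to a homomorphism
$\tilde\rho$ into the group $\tHomeo$ of homeomorphisms of $\R$ that commute with
$t\mapsto t+2\pi$. The translation number of an element $g$ of this group is
\[
\tau(g)=\lim_{n\to\infty}\frac{g^n(0)}{2\pi n}.
\]
For a loop $c$ in $\Sigma$ we put $\tau(\tilde\rho(c)):=\tau(\tilde\rho(\gamma))$, where
$\gamma\in\G$ sends the initial point of a lift of $c$ to its terminal point. This
depends only on the free homotopy class of $c$. By \cite{BIW}, the Euler number is
\begin{equation}\label{eq:euler}
e(\rho)=-\sum_{i=1}^m\tau(\tilde\rho(c_i)),
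\end{equation}
where $c_1,\dots,c_m$ are the oriented boundary loops of the compact surface that
remains when the cusps are cut off.

\section{The curvature estimate and the Gauss--Bonnet formula}

We prove Theorem \ref{thm:GB} in four steps, keeping the notation of Section
\ref{sec:harm}.

\subsection{Step 1: Mass and atoms of the fiber measures}

By \eqref{eq:equiv}, $-\mu_z(S^1)$ is a negative harmonic function on $\Sigma$, so it
is constant. We rescale $\mu$ so that $\mu_z(S^1)=2\pi$ for all $z$.

To exclude atoms, we adapt the familiar argument for stationary measures, which
considers the atoms of largest mass.

\begin{lem}
The measures $\mu_z$ have no atoms.
\end{lem}

\begin{proof}
The harmonic functions $z\mapsto\mu_z(\{t\})$ take values in $[0,2\pi]$, so they are
$2\pi$-Lipschitz by \eqref{eq:harnack}. Hence $a(z):=\max_t\mu_z(\{t\})$ is bounded,
continuous and subharmonic. It is $\G$-invariant, and therefore equal to a constant $a$.
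Suppose that $a>0$. Then $\{t \mid \mu_z(\{t\})=a\}$ is finite and non-empty. By the
maximum principle this set does not depend on $z$. It is thus $\rho(\G)$-invariant by
\eqref{eq:equiv}, contrary to the hypothesis.
\end{proof}

\subsection{Step 2: The connection form is smooth and bounded}

For $t\in\R$, define a harmonic function on $\D$ by
\[
\varphi_t(z):=\int_0^t h_s(z)\,\nu(ds).
\]
For fixed $z$, the map $t\mapsto\varphi_t(z)$ is the distribution function of $\mu_z$.
By Step 1 it is continuous and non-decreasing, it pushes $\mu_z$ forward to the Lebesgue
measure, and $\varphi_0=0$, $\varphi_{t+2\pi}=\varphi_t+2\pi$. If $g\in\tHomeo$ lifts
$\rho(\gamma)$, then \eqref{eq:equiv} gives
\[
\varphi_{g(t)}(\gamma z)=\varphi_t(z)+\varphi_{g(0)}(\gamma z).
\]
Hence the surjection $(z,t)\mapsto(z,\varphi_t(z))$ carries the suspension action on
$\D\times S^1$ to the action
\begin{equation}\label{eq:action}
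\gamma(z,\theta)=\bigl(\gamma z,\ \theta+\varphi_{g(0)}(\gamma z)\bigr),
\end{equation}
which is smooth and commutes with rotations in $\theta$. Its quotient is a smooth
principal $S^1$-bundle over $\Sigma$. This is the bundle $P$ of the introduction, with
the same smooth structure as in \cite{AMN}: our surjection collapses exactly the gaps in
the support of $\mu_z$ and sends $\mu_z$ to $d\theta$. It sends the leaves to the graphs
of the functions $\varphi_t$.

Applying \eqref{eq:harnack} to $\varphi_t-\varphi_s$, we obtain
\[
|d\varphi_t-d\varphi_s|\le\varphi_t-\varphi_s \qquad (s\le t).
\]
For each $z$, the slopes of the leaves therefore form a well-defined $1$-Lipschitz
closed curve
\[
p_z\colon S^1\to T_z^*\D,\qquad p_z(\varphi_t(z))=(d\varphi_t)_z,\qquad p_z(0)=0 .
\]
The flat connection form is $\omega=d\theta-p_z(\theta)$. It is $\G$-invariant because
\eqref{eq:action} permutes the leaves and preserves $\partial/\partial\theta$. Its
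average is the $\G$-invariant form
\[
\bar\omega=d\theta-A,\qquad A_z=\frac1{2\pi}\int_0^{2\pi}p_z(\theta)\,d\theta .
\]

\begin{lem}\label{lem:A}
The $1$-form $A$ is smooth, and $|A|\le\pi/2$ on $\D$.
\end{lem}

\begin{proof}
The substitution $\theta=\varphi_t(z)$ gives
\begin{equation}\label{eq:A}
A=\frac1{2\pi}\int_0^{2\pi}h_t\,d\varphi_t\;\nu(dt).
\end{equation}
The measure $\nu$ does not depend on $z$, and all derivatives of $h_t$ and $\varphi_t$
are locally bounded, uniformly in $t\in[0,2\pi]$. Hence $A$ is smooth. The bound follows
by averaging the inequality $|p_z(\theta)|\le\min\{\theta,2\pi-\theta\}$ over $[0,2\pi]$.
\end{proof}

Thus $\bar\omega$ is a smooth connection form on $P$, with curvature $dA=:K\vol$.

\subsection{Step 3: The bound on the curvature}

Fix $z\in\D$ and write $p=p_z$. For every $t$ we have
\[
\int_0^t(dh_s)_z\,\nu(ds)=p(\varphi_t(z))=\int_0^{\varphi_t(z)}p'(\theta)\,d\theta
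=\int_0^t p'(\varphi_s(z))\,h_s(z)\,\nu(ds),
\]
and so
\begin{equation}\label{eq:speed}
(dh_t)_z=p'(\varphi_t(z))\,h_t(z)\qquad\text{for $\nu$-a.e.\ } t .
\end{equation}
Differentiating \eqref{eq:A} and using \eqref{eq:speed}, we find
\[
(dA)_z=\frac1{2\pi}\int_0^{2\pi}(dh_t\wedge d\varphi_t)_z\,\nu(dt)
=\frac1{2\pi}\int_0^{2\pi}p'(\theta)\wedge p(\theta)\,d\theta .
\]
Identify $T_z^*\D$ with $\C$ by an oriented orthonormal basis, so that
$u\wedge v=\operatorname{Im}(\bar uv)\vol$, and expand
$p(\theta)=\sum_{n\in\Z} a_ne^{in\theta}$. Parseval's identity yields
\begin{equation}\label{eq:K}
K(z)=-\sum_n n|a_n|^2,\qquad
\sum_n n^2|a_n|^2=\frac1{2\pi}\int_0^{2\pi}|p'(\theta)|^2\,d\theta\le1 .
\end{equation}
Since $|n|\le n^2$, we conclude that $|K(z)|\le1$.

\subsection{Step 4: The integral of the curvature}

If $\Sigma$ is closed, then $M$ and $P$ have the same Euler number, because the map
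$M\to P$ has degree one on each fiber. The desired formula is then the Chern--Weil
formula for the smooth connection $\bar\omega$.

Suppose that $\Sigma$ has cusps. With $g=\tilde\rho(\gamma)$, formula \eqref{eq:action}
defines an action on $\D\times\R$. Its quotient is a principal $\R$-bundle over $\Sigma$,
and so has a smooth section. In other words, there is a smooth function
$\sigma\colon\D\to\R$ such that
\begin{equation}\label{eq:sigma}
\sigma(\gamma z)-\sigma(z)=\varphi_{\tilde\rho(\gamma)(0)}(\gamma z)
\qquad(\gamma\in\G,\ z\in\D).
\end{equation}
Both $\theta-\sigma$ and $\bar\omega$ are $\G$-invariant. Hence
$\alpha:=A-d\sigma=d(\theta-\sigma)-\bar\omega$ descends to a $1$-form on $\Sigma$, and
$d\alpha=K\vol$.

\begin{lem}\label{lem:loop}
Every smooth loop $c$ in $\Sigma$ satisfies
\[
\Bigl|\int_c\alpha+2\pi\,\tau(\tilde\rho(c))\Bigr|\le\frac\pi2\operatorname{length}(c).
\]
\end{lem}

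\begin{proof}
Let $\gamma\in\G$ correspond to a lift of $c$ starting at $z$, and put
$g=\tilde\rho(\gamma)$. The $n$-th iterate of $c$ lifts to a path $\tilde c_n$ from $z$
to $\gamma^nz$. By \eqref{eq:sigma},
\[
n\int_c\alpha+\varphi_{g^n(0)}(\gamma^nz)=\int_{\tilde c_n}A .
\]
By Lemma \ref{lem:A}, the right hand side has modulus at most
$\frac\pi2\,n\operatorname{length}(c)$. On the left hand side,
$\varphi_{g^n(0)}(\gamma^nz)$ differs from $g^n(0)$ by at most $2\pi$, because
$\varphi_t$ is monotone in $t$ and equals $t$ for $t\in2\pi\Z$. Divide by $n$ and let
$n\to\infty$.
\end{proof}

Cut off the cusps along horocycles $c_1^\varepsilon,\dots,c_m^\varepsilon$ of small length
$\varepsilon$, and let $\Sigma_\varepsilon$ be the remaining compact surface. Stokes'
theorem, \eqref{eq:euler} and Lemma \ref{lem:loop} give
\[
\Bigl|\int_{\Sigma_\varepsilon}K\vol-2\pi e(\rho)\Bigr|
=\Bigl|\sum_{i=1}^m\Bigl(\int_{c_i^\varepsilon}\alpha
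+2\pi\,\tau(\tilde\rho(c_i^\varepsilon))\Bigr)\Bigr|
\le\frac{\pi m\varepsilon}{2}.
\]
Since $K$ is bounded and $\Sigma$ has finite area, letting $\varepsilon\to0$ proves
Theorem \ref{thm:GB}. \qed

\section{Consequences for rigidity}\label{sec:rigidity}

We deduce Corollary \ref{cor:rigid} along the lines of \cite[Section 4]{AMN}.
If $\rho$ has a finite orbit, then it preserves a probability measure, so its real
bounded Euler class vanishes and $e(\rho)=0$. Otherwise, the inequality
$|e(\rho)|\le-e(\Sigma)$ follows from Theorem \ref{thm:GB}, since $\Sigma$ has area
$-2\pi e(\Sigma)$.

Assume that $e(\rho)=e(\Sigma)$. As $K$ is continuous, it equals $-1$ everywhere. We use
Step 3 at the origin, with the basis $2dx,2dy$ of $T_0^*\D$, where $z=x+iy$. By
\eqref{eq:K}, we have $|a_1|=1$ and $a_n=0$ for $n\neq0,1$. Then \eqref{eq:speed} says
that, for $\nu$-a.e.\ $t$,
\[
(dh_t)_0=\m(t):=ia_1e^{i\varphi_t(0)} .
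\]
The map $\m\colon S^1\to\partial\D$ is continuous, monotone and of degree one. By
Herglotz's theorem, $h_t$ is the Poisson integral of a probability measure on
$\partial\D$, and $(dh_t)_0\in\C$ is the mean of that measure. A mean of modulus one
forces the measure to be a point mass. Hence
\[
h_t(z)=\frac{1-|z|^2}{|\m(t)-z|^2}\qquad\text{for $\nu$-a.e.\ } t .
\]

It remains to check equivariance. Fix $\gamma\in\G$. By \eqref{eq:equiv}, $\rho(\gamma)$
preserves the class of $\nu$, and for $\nu$-a.e.\ $t$ we have
\[
h_{\rho(\gamma)t}(\gamma z)=h_{\rho(\gamma)t}(\gamma 0)\,h_t(z),
\]
first for $z$ in a countable dense set and then for all $z$. Comparing the poles of the
two sides gives $\m(\rho(\gamma)t)=\gamma\,\m(t)$ for $\nu$-a.e.\ $t$, and so on the
support of $\nu$ by continuity. Both sides are constant on the closure of each gap in the
support, so the identity holds on all of $S^1$. \qed

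\end{document}
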